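\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Local And Global Colorability of Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Alon and Ben-Eliezer that,
for large $\ell$, there is a graph on at most $(10\ell\log\ell)^{r+1}$
vertices which is not $\ell$-colorable although all of its balls of
radius $r$ are $3$-colorable. The proof rests on one observation: a ball
that is not $2$-degenerate contains a cycle which never steps from a
vertex to its parent in the breadth first search tree. In a random graph,
such cycles can be counted by summing a geometric series. The argument
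improves the constant, works for all $r$ simultaneously, and also recovers
the result that most balls in the corresponding random graph are
$2$-degenerate.
\end{abstract}

\section{Introduction}

\subsection{Notation and Definitions}

Graphs are finite and simple, logarithms are natural, and $r$ is a positive
integer. We write $\chi(G)$ for the chromatic number of $G=(V,E)$. A graph
is \emph{$2$-degenerate} if each of its nonempty subgraphs has a vertex of
degree at most $2$. Such a graph can be colored greedily with $3$ colors.
The random graph $G_{n,p}$ has vertex set $\{1,\ldots,n\}$, and its edges
appear independently, each with probability $p$. An event occurs
\emph{with high probability} (w.h.p.) if its probability is $1-o(1)$ as
$\ell\to\infty$.

The next two definitions follow Bogdanov \cite{Bog}.

\begin{definition}
The \emph{$r$-ball} $U_r(v,G)$ is the subgraph of $G$ induced by the
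vertices at distance at most $r$ from $v$.
\end{definition}

\begin{definition}
For $\ell\ge c\ge2$, let $f_c(\ell,r)+1$ be the least order of a graph $G$
such that $\chi(G)>\ell$ and all $r$-balls of $G$ are $c$-colorable.
\end{definition}

Since $f_c(\ell,r)$ is non-increasing in $c$, an upper bound for $c=3$
applies to every $c\ge3$. We denote by $M_{c,r}(n)$ the largest chromatic
number of an $n$-vertex graph whose $r$-balls are all $c$-colorable.

\subsection{Background and our contribution}

\subsubsection*{Known lower bounds for $f_c(\ell,r)$}
Kierstead, Szemer\'edi and Trotter \cite{KST} obtained a lower bound that
is effective when $r$ is large compared to $\ell$. For fixed $c$ and $r$,
Bogdanov \cite{Bog} proved that $f_c(\ell,r)=\Omega(\ell^{r+1})$. The
journal version of \cite{AB} improves this by a logarithmic factor.

\subsubsection*{Known upper bounds for $f_c(\ell,r)$}
The graphs of large girth and large chromatic number found by Erd\H{o}s
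\cite{Erd59} give $f_2(\ell,r)\le\ell^{O(r)}$. As explained in \cite{AB},
his work on small subgraphs of random graphs \cite{Erd62} leads to
$f_3(\ell,r)=O((\ell\log\ell)^{r+3})$ for fixed $r$. The correct exponent
was found by Alon and Ben-Eliezer \cite[Theorem 5.1]{AB}: for every $r$
and every $\ell>\ell_0(r)$,
\begin{equation}\label{eq:AB}
f_3(\ell,r)<(10\ell\log\ell)^{r+1}.
\end{equation}
Together with Bogdanov's bound, this shows that $M_{c,r}(n)$ equals
$n^{1/(r+1)}$ up to a logarithmic factor, for fixed $c\ge3$ and $r$.

They prove that a given $r$-ball in a suitable random graph is
$2$-degenerate with probability at least $0.99-o(1)$, and then delete the
centers of the exceptional balls. The probability estimate is the hard
part. It comes from an algorithm that exposes the ball level by level, in
several steps per level, while removing vertices of small degree. The
analysis bounds recursively the numbers of cycles, ``horseshoes'' and
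``sub-horseshoes'' that survive in each level.

\subsubsection*{The main contribution}
We replace this algorithm and its analysis by a single union bound. In a
graph of minimum degree $3$ one can keep walking without backtracking, even
if at each vertex one more edge is forbidden. We forbid the edge to the
parent in the breadth first search tree of the ball. The cycle that the walk
eventually closes consists of paths going down the tree, joined by non-tree
edges. If the tree has $m$ vertices besides the root, there are only $rm$
choices for each path, and each joining edge is present with probability at
most $p$. Hence such a cycle is unlikely once $rmp$ is small.

This proves \eqref{eq:AB} using only first moments, with no induction on
the levels and no concentration inequality. In fact we get
\[
f_3(\ell,r)<10r\,(3\ell\log\ell)^{r+1}
\]
for all $r$, as soon as $\ell$ exceeds an absolute constant.

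The plan of deleting centers of bad balls from a random graph is taken from
\cite{AB}, as is the exposure of a spanning tree of the ball. The closest
earlier argument is the proof in \cite[Section 4]{AB} for local
$4$-colorability, which counts cycles made of non-tree edges only. The new
ingredient is Lemma \ref{lem:chain}, which shows that $2$-degeneracy follows
from a count of the same kind, with descending paths in place of single
vertices. Section and theorem numbers of \cite{AB} refer to its first arXiv
version.

\subsection{Paper Structure}
\begin{itemize}
\item Section \ref{sec:tree} describes the spanning tree and the effect of
conditioning on it.
\item Section \ref{sec:main} contains the proof of the main theorem.
\item In Section \ref{sec:most} the same count, combined with the Chernoff
bound, gives the probability $0.99$ for the random graph used in \cite{AB}.
\item Section \ref{sec:final} derives the estimate for $M_{c,r}(n)$ and
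closes with some remarks.
\end{itemize}

\section{Revealing a Spanning Tree}\label{sec:tree}

Fix $r$ and a vertex $v$ of a graph $G$ on $\{1,\ldots,n\}$. The
\emph{level} of a vertex is its distance from $v$. The \emph{parent} of a
vertex of level $i$, where $1\le i\le r$, is its smallest neighbour of level
$i-1$. The edges from vertices to their parents form a spanning tree
$T=T(G)$ of $U_r(v,G)$, rooted at $v$. Let $m=|V(T)|-1$.

Deleting from $G$ edges that are not in $T$ does not change $T$. Indeed, no
distance decreases and $T$ retains a shortest path to each vertex of the
ball, so the levels $0,\ldots,r$ stay the same, and so do the parents. This
gives the following standard fact (compare \cite[Section 2.1]{AB}).

\begin{lem}\label{lem:reveal}
Let $G=(V,E)=G_{n,p}$, let $\tau$ be a possible value of $T(G)$, and let $F$
be a set of pairs of vertices, none of which is an edge of $\tau$. Then
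\[
\Pr[F\subseteq E\mid T(G)=\tau]\le p^{|F|}.
\]
\end{lem}

\begin{proof}
Let $A$ be the event that $T(G\cup F)=\tau$. It depends only on the pairs
outside $F$, and by the above it implies $T(G)=\tau$. Hence
\[
\Pr[F\subseteq E,\ T(G)=\tau]=\Pr[F\subseteq E,\ A]
=p^{|F|}\Pr[A]\le p^{|F|}\Pr[T(G)=\tau].\qedhere
\]
\end{proof}

\section{$2$-Degeneracy And Upper Bound For $f_3(\ell,r)$}\label{sec:main}

\begin{thm}\label{thm:main}
There is an absolute constant $\ell_0$ such that for all $\ell>\ell_0$ and
all $r\ge1$,
\[
f_3(\ell,r)<10r\,(3\ell\log\ell)^{r+1}<(10\ell\log\ell)^{r+1}.
\]
\end{thm}

The second inequality just says that $3r(0.3)^r<1$. For the first, call a
vertex $v$ \emph{bad} if $U_r(v,G)$ is not $2$-degenerate. The key estimate
is the following.

\begin{thm}\label{thm:prob}
Let $n,r\ge1$, $0<p<1$ and $d=np$. For every vertex $v$ of $G_{n,p}$,
\[
\Pr[v\text{ is bad}]\le 2rp\,(d+d^2+\cdots+d^r).
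\]
\end{thm}

We first deduce Theorem \ref{thm:main} from it, using the usual bound on
independent sets in a random graph.

\begin{prop}\label{prop:indep}
If $np\ge3\ell\log\ell-1$, then w.h.p.\ (uniformly in $n$ and $p$) every
independent set of $G_{n,p}$ has fewer than $3n/(4\ell)$ vertices.
\end{prop}

\begin{proof}
Put $a=\lceil3n/(4\ell)\rceil$. Then $en/a<4\ell$ and
$p(a-1)/2\ge\frac98\log\ell-1$. The expected number of independent sets of
size $a$ is therefore
\[
\binom na(1-p)^{\binom a2}
\le\Big(\frac{en}{a}\,e^{-p(a-1)/2}\Big)^a
\le\big(4e\,\ell^{-1/8}\big)^a=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G=G_{n,p}$ with $d=\lfloor3\ell\log\ell\rfloor$, $n=10rd^{r+1}$ and
$p=d/n$. By Theorem \ref{thm:prob}, each vertex is bad with probability at
most
\[
2rp\,d^r\frac{d}{d-1}=\frac{d}{5(d-1)}\le0.21,
\]
provided $d\ge21$. By Markov's inequality, with probability at least $0.16$
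there are at most $n/4$ bad vertices. So for large $\ell$ we can fix a graph
$G$ that has this property and satisfies the conclusion of Proposition
\ref{prop:indep}.

Delete the bad vertices, and call the remaining graph $G'$. Each ball
$U_r(v,G')$ is a subgraph of the $2$-degenerate graph $U_r(v,G)$, so it is
$3$-colorable. Moreover, $G'$ has at least $3n/4$ vertices while its
independent sets have fewer than $3n/(4\ell)$, so $\chi(G')>\ell$. Thus
$f_3(\ell,r)<n\le10r(3\ell\log\ell)^{r+1}$.
\end{proof}

It remains to prove Theorem \ref{thm:prob}. Fix $v$, and let $T$ and $m$ be
as in Section \ref{sec:tree}.

\subsection{A cycle that never climbs the tree}

\begin{definition}
A \emph{descending path} is a path $u_0u_1\ldots u_j$ in $T-v$, with
$j\ge0$, in which each $u_{i-1}$ is the parent of $u_i$.

A \emph{$k$-chain} is a sequence $(P_1,\ldots,P_k)$ of vertex-disjoint
descending paths such that the $k$ pairs
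\[
\{\text{last vertex of }P_i,\ \text{first vertex of }P_{i+1}\}
\qquad(1\le i\le k,\ P_{k+1}=P_1)
\]
are distinct and are not edges of $T$. The chain is \emph{closed} if all
these pairs are edges of $G$.
\end{definition}

\begin{lem}\label{lem:chain}
If $v$ is bad, then there is a closed $k$-chain for some $k\ge2$.
\end{lem}

\begin{proof}
Let $S$ be a subgraph of $U_r(v,G)$ with minimum degree at least $3$. Walk
in $S$, always moving to a neighbour that is neither the previous vertex of
the walk nor the parent of the current vertex. At most two neighbours are
excluded, so the walk can always continue. The first repetition of a vertex
closes a cycle $C$ of length at least $3$, in which no step goes from a
vertex to its parent. In particular $C$ avoids $v$, since $v$ is the parent
of all its neighbours.

Let $k$ be the number of edges of $C$ that are not in $T$. As $T$ is a tree,
$k\ge1$. Every other edge of $C$ is traversed from parent to child, so
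removing these $k$ edges splits $C$ into $k$ descending paths, which form a
closed $k$-chain. If $k=1$, then the ends of a descending path with at least
three vertices are adjacent in $G$. This is impossible, because their levels
differ by at least $2$.
\end{proof}

\subsection{Counting the cycles}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
Condition on $T$. This determines $m$ and the set of all chains. A
descending path is specified by its last vertex and its length, which lies
in $\{0,\ldots,r-1\}$. So there are at most $rm$ descending paths, and at
most $(rm)^k$ $k$-chains. By Lemma \ref{lem:reveal}, each $k$-chain is
closed with probability at most $p^k$. If one $k$-chain is closed then so
are all $k$ of its cyclic shifts, so Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:key}
\Pr[v\text{ is bad}\mid T]\le\sum_{k\ge2}\frac{x^k}{k},
\qquad\text{where }x=rmp.
\end{equation}
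It follows that $\Pr[v\text{ is bad}\mid T]\le2x$. Indeed, for $x\le1/2$ the
sum is at most $x/(1-x)\le2x$, and for $x>1/2$ there is nothing to prove.
Averaging over $T$, we get
\[
\Pr[v\text{ is bad}]\le2rp\,\mathbb E[m].
\]
Finally, the expected number of paths of length $i$ that start at $v$ is at
most $n^ip^i=d^i$, and hence $\mathbb E[m]\le d+d^2+\cdots+d^r$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Most Balls Are $2$-Degenerate}\label{sec:most}

The estimate \eqref{eq:key} also yields \cite[Theorem 5.2]{AB}, with its
original parameters.

\begin{thm}\label{thm:most}
Fix $r$, put $L=10\ell\log\ell$, and let $G=G_{n,p}$ with
$n=\lfloor L^{r+1}\rfloor$ and $p=0.3L^{-r}$. Then w.h.p.\
$\ell<\chi(G)\le L/3+1$. Moreover, for large $\ell$, any given $r$-ball of
$G$ is $2$-degenerate with probability greater than $0.99$.
\end{thm}

\begin{proof}
By the Chernoff bound, a binomial variable with mean at most $\mu$ exceeds
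$(1+\epsilon)\mu$ with probability at most $e^{-\epsilon^2\mu/3}$, for
$0<\epsilon\le1$. Taking $\mu=0.3L$ and $\epsilon=1/9$, we see that all
degrees in $G$ are at most $L/3$, except with probability
$ne^{-L/810}=o(1)$. This and Proposition \ref{prop:indep} give the bounds on
$\chi(G)$.

It also follows that w.h.p.\ $m\le N$, where $N=\sum_{i=1}^r(L/3)^i$. For
every value of $T$ with $m\le N$ we have
\[
x\le rNp=(0.3+o(1))\,r3^{-r}\le0.1+o(1),
\]
so the sum in \eqref{eq:key} is at most
$\frac{x^2}{2(1-x)}\le\frac1{180}+o(1)$. Therefore
\[
\Pr[v\text{ is bad}]\le\Pr[m>N]+\frac1{180}+o(1)=\frac1{180}+o(1).\qedhere
\]
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{The order of $M_{c,r}(n)$}
For fixed $c\ge3$ and $r$, and all large $n$,
\[
\frac{n^{1/(r+1)}}{10\log n}<M_{c,r}(n)\le c(r+1)\,n^{1/(r+1)}.
\]
For the lower bound, apply Theorem \ref{thm:main} with
$\ell=\lfloor n^{1/(r+1)}/(10\log n)\rfloor$ and add isolated vertices.

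The upper bound is essentially Bogdanov's \cite{Bog}. For completeness we
recall his argument, which is an induction on $n$. Let $G$ be an $n$-vertex
graph with $c$-colorable $r$-balls, and put $K=n^{1/(r+1)}$. Start with
$H=G$ and pick a vertex $u$ of $H$. Since $H$ has at most $K^{r+1}$
vertices, there is $0\le i\le r$ with $|U_{i+1}(u,H)|\le K|U_i(u,H)|$. Color
$U_i(u,H)$ with the colors $1,\ldots,c$, remove $U_{i+1}(u,H)$ from $H$, and
repeat until $H$ is empty. No edge joins two of the colored balls, and at
least $n/K$ vertices get a color. The number $n'$ of uncolored vertices thus
satisfies
\[
(n')^{1/(r+1)}\le K\Big(1-\frac1K\Big)^{1/(r+1)}\le K-\frac1{r+1}.
\]
By induction these vertices need at most $c(r+1)K-c$ further colors.

\subsection{More on $f_c(\ell,r)$}
The argument given here does not affect the logarithmic gap between the
known upper and lower bounds for $f_c(\ell,r)$. It also says nothing about
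$c=2$: in the random graphs considered above, the outermost level of a
typical ball spans an edge, so the ball is not bipartite.

\end{document}
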